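\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\inte}{\operatorname{int}}

\title[The total horizon area of electrostatic systems]{Minimal surfaces and the total horizon area\\ of three-dimensional electrostatic systems}
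\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We bound the sum of the areas of all horizons of a compact three-dimensional electrostatic system, independently of their number. If some horizon is unstable, or if the electric field vanishes, the total area is at most $12\pi/\Lambda$, with equality only for the de Sitter system. In every case it is less than $16\pi/(\Lambda|\pi_1(M)|)$. No symmetry or pinching is assumed. These results improve the area estimates of Rocha de Farias, which control a connected horizon, or one horizon at a time. We also show that every minimal surface, stable or not, has at least half the total area of the horizons, and we classify the cases of equality. The sharp bound in the charged case rests on a new inequality of Hersch type, which produces unstable domains of small area for Schr\"odinger operators on the two-sphere.
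\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Throughout the paper, a \emph{compact electrostatic system} $(M,g,V,E)$ consists of a compact, connected, orientable Riemannian $3$-manifold with non-empty boundary, a smooth function $V\ge0$ vanishing exactly on $\partial M$, and a smooth vector field $E$, which for some constant $\Lambda$ satisfy
\begin{equation}\label{eq:system}
\left\{\begin{aligned}
\Hess V&=V\bigl(\Ric-\Lambda g+2E^\flat\otimes E^\flat-|E|^2g\bigr),\\
\Delta V&=(|E|^2-\Lambda)V,\\
\dv E&=0,\qquad d(VE^\flat)=0 .
\end{aligned}\right.
\end{equation}
Such data describe a static Einstein--Maxwell spacetime $-V^2dt^2+g$, and the cosmological constant $\Lambda$ is necessarily positive. The components $S_1,\dots,S_\ell$ of $\partial M$ are the \emph{horizons}. They are totally geodesic spheres, and on $S_j$ the function $|\nabla V|$ is a constant $\kappa_j>0$, the \emph{surface gravity}. The group $G=\pi_1(M)$ is finite. At most one horizon is unstable as a minimal surface; in the Reissner--Nordstr\"om--de Sitter family it is the cosmological horizon. See \cite{Amb17,CLS24,Far26} for these facts.

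The horizon of the de Sitter system has area $12\pi/\Lambda$. Boucher, Gibbons and Horowitz \cite{BGH84} and Shen \cite{She97} proved that this is the largest possible value when $E=0$ and $\ell=1$. Rocha de Farias \cite{Far26} recently removed the assumption $E=0$ and obtained estimates for several horizons. Write $Q_S=\frac1{4\pi}\int_S\langle E,\nu\rangle$ for the charge of a horizon $S$ with inward unit normal $\nu$.

\begin{theorem}[{\cite[Theorems 3, 4 and 7, Corollary 1.3 and Remark 7.4]{Far26}}]\label{thm:old}
In a compact electrostatic system:
\begin{enumerate}
\item[(a)] if $\ell=1$, then $\Lambda|\partial M|\le4\pi$ unless the system is the de Sitter system;
\item[(b)] a stable horizon $S$ satisfies $\Lambda|S|+16\pi^2Q_S^2/|S|\le4\pi$;
\item[(c)] an unstable horizon $S$ satisfies $\Lambda|S|+16\pi^2Q_S^2/|S|\le12\pi$ and $|S|>\frac12|\partial M|$.
\end{enumerate}
\end{theorem}

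For the total area this gives $\Lambda|\partial M|<24\pi$ if some horizon is unstable, and $\Lambda|\partial M|\le4\pi\ell$ otherwise. Since $\frac14|\partial M|$ is the Bekenstein--Hawking entropy of the system, the principle that de Sitter space has maximal entropy \cite{MKNI98,Bou00} suggests the bound $\Lambda|\partial M|\le12\pi$ for every $\ell$. Systems with many horizons are now known to exist. LeFloch and Rozoy \cite{LR26} and McCormick \cite{McC26} glued small black holes into the de Sitter system, and Ozuch \cite{Ozu26} found vacuum systems with arbitrarily many horizons of equal surface gravity.

\subsection{The total area}

Our main result replaces the area of the unstable horizon in Theorem~\ref{thm:old}(c) by the area of the whole boundary.

\begin{thmx}[Systems with an unstable horizon]\label{thm:A}
If a compact electrostatic system has an unstable horizon $S$, then
\[
\Bigl(\Lambda+\frac1{|S|}\int_S|E|^2\Bigr)|\partial M|\le12\pi ,
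\]
with equality if and only if it is the de Sitter system. In particular,
\[
\Bigl(\Lambda+\frac{16\pi^2Q_S^2}{|S|^2}\Bigr)\sum_{j=1}^{\ell}|S_j|\le12\pi .
\]
\end{thmx}

The constant cannot be lowered for any fixed $\ell$, because the systems of \cite[Theorem~A]{McC26} have an unstable horizon arbitrarily close to the de Sitter horizon. The bound does not follow from the inequality $R_g\ge2\Lambda$ alone: after a slight dilation, the hemispheres of Brendle, Marques and Neves \cite{BMN11} violate it.

In vacuum no hypothesis on stability is needed.

\begin{thmx}[Vacuum systems]\label{thm:B}
A compact electrostatic system with $E=0$ satisfies
\[
\Lambda|\partial M|\le\Lambda\sum_{j=1}^{\ell}\frac{\kappa_j}{\min_i\kappa_i}\,|S_j|\le\frac{12\pi}{|G|},
\]
with equality in the second inequality if and only if it is the de Sitter system.
\end{thmx}

A connected horizon forces $E=0$ \cite[Theorem~7]{Far26}. Theorem~\ref{thm:B} therefore lowers the constant in Theorem~\ref{thm:old}(a) whenever $|G|\ge4$.

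\begin{thmx}[Systems with stable horizons]\label{thm:C}
If all horizons of a compact electrostatic system are stable, then
\[
\Lambda|\partial M|<\frac{16\pi}{|G|}.
\]
\end{thmx}

\begin{corollary}\label{cor:all}
Every compact electrostatic system satisfies $\Lambda|\partial M|<16\pi/|G|$. Moreover, $\Lambda|\partial M|\le12\pi$, with equality only for the de Sitter system, as soon as one of the following holds: some horizon is unstable; $E=0$; $G\ne1$; or $\ell\le3$.
\end{corollary}

We fall short of the constant $12\pi$ in one case, that of a simply connected system with $E\not\equiv0$ and at least four horizons, all of them stable. There we prove only $\Lambda|\partial M|<16\pi$.

\subsection{Minimal surfaces}

By \cite[Theorems 1 and 2]{Far26}, a locally area-minimizing surface in a compact system forces it to be one of three models, recalled in Section~\ref{sec:prelim}. These models are the equality cases of an inequality which holds for all minimal surfaces.

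\begin{thmx}[Area of minimal surfaces]\label{thm:D}
Let $(M,g,V,E)$ be a compact electrostatic system. Let $\Sigma\subset\inte M$ be a non-empty smooth embedded minimal surface without boundary, closed as a subset of $\inte M$, whose closure meets $\partial M$ in a set of zero area. Then
\[
|\Sigma|\ge\tfrac12|\partial M| .
\]
Equality holds if and only if $\Sigma$ is a totally geodesic hemisphere in the de Sitter system, a slice $\{s\}\times\Sph^2$ in a charged Nariai system, or the central projective plane in the quotient of the Nariai system.
\end{thmx}

This includes closed minimal surfaces in $\inte M$ and compact ones with boundary on the horizons. No stability, orientability or homological condition is imposed. For closed one-sided surfaces the inequality is \cite[Corollary~7.5]{Far26}.

\subsection{Relation to previous work}

Apart from Theorem~\ref{thm:old}, the estimates for several horizons that we know concern individual horizons \cite{HSN94,BM20} or weighted averages of their areas \cite{BGH84,Amb17,BM20,CLS24}. For instance, the vacuum inequality of \cite{BGH84} reads $\Lambda\sum_j\kappa_j|S_j|\le12\pi\sum_j\kappa_j$, and Theorem~\ref{thm:B} replaces the sum on the right by its smallest term. Maeda, Koike, Narita and Ishibashi \cite{MKNI98} bound a total horizon area by $12\pi/\Lambda$ in asymptotically de Sitter spacetimes. They assume cosmic censorship and conditions on future infinity, which play no role here.

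The monotonicity of area under the flow with speed $V$ is the static form of Raychaudhuri's equation. It is used in \cite{Bre13,Amb17,CLS24,Far26}, and the comparison geometry of the metric $V^{-2}g$ is developed in \cite{BF23,CFMR24}. We follow this flow past its singularities, all the way to the horizons, in the spirit of the light-sheets of \cite{Bou00}.

The proof of Theorem~\ref{thm:B} is Bishop's volume comparison for the Einstein metric $V^2d\tau^2+g$. When all surface gravities agree, this metric closes up smoothly and the argument is classical; compare \cite{GHP03}. In general we center the comparison on the horizon of least surface gravity.

The test functions in Sections~\ref{sec:disks} and~\ref{sec:proofs} are those of Hersch \cite{Her70} and Yang and Yau \cite{YY80}. The free boundary problem of Section~\ref{sec:disks} is of the type studied by Alt and Caffarelli \cite{AC81} and, for holomorphic maps, by Beurling \cite{Beu53}. Its second variation is that of extremal domains for the first eigenvalue, which Cavalcante and Nunes \cite{CN24} used to restrict the topology of stable extremal domains.

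\subsection{Strategy and organization}

Section~\ref{sec:prelim} lists the results we quote. In Section~\ref{sec:optical} we prove Theorem~\ref{thm:D} and show that an unstable domain in a horizon has area at least $\frac12|\partial M|$. In Section~\ref{sec:disks} we show that an unstable horizon contains unstable domains of area at most $6\pi/\Lambda$, up to an arbitrarily small error. The sharp constant requires the extremal domain to be a disk, so we minimize among holomorphic disks, which may overlap themselves, and then exclude branch points. Section~\ref{sec:proofs} proves Theorems~\ref{thm:A}--\ref{thm:C}, and Section~\ref{sec:final} discusses what remains open.

\section{Electrostatic systems: general properties}\label{sec:prelim}

\subsection{Conventions and models}

For a surface with unit normal $N$ we denote by $A$, $H=\dv_\Sigma N$ and $K$ its second fundamental form, mean curvature and Gaussian curvature, and by $E^T$ the tangential part of $E$.

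An open subset $\Omega$ of a surface is \emph{unstable} for the operator $\Delta+q$ if $\int(|\nabla\varphi|^2-q\varphi^2)<0$ for some $\varphi\in C_c^\infty(\Omega)$, and \emph{stable} otherwise. We use the standard criterion that a connected $\Omega$ is stable if and only if it carries a positive function $v$ with $\Delta v+qv\le0$ \cite{FCS80}. On a minimal surface these terms refer to the Jacobi operator. By the Gauss equation and the identity $R_g=2\Lambda+2|E|^2$, which follows from \eqref{eq:system}, the Jacobi operator of a horizon $S$ is
\begin{equation}\label{eq:jacobi}
L_S=\Delta_S+\Lambda+|E|^2-K .
\end{equation}

The \emph{de Sitter system} is the round hemisphere of curvature $\Lambda/3$, with $E=0$ and $V$ a multiple of the height function. A \emph{charged Nariai system} is a Riemannian product $[-a,a]\times\Sph^2$, where the sphere has curvature $\Lambda+E_0^2$ for a constant with $E_0^2<\Lambda$, $E=E_0\partial_s$, and $V$ is a multiple of $\cos(s\sqrt{\Lambda-E_0^2})$. For $E_0=0$, dividing by $(s,p)\mapsto(-s,-p)$ gives the \emph{quotient of the Nariai system}. Its \emph{central projective plane} is the image of $\{0\}\times\Sph^2$.

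\subsection{Quoted results}

In addition to the facts recalled in the introduction, we need the following two theorems.

\begin{theorem}[\cite{Far26}]\label{thm:quoted}
Let $(M,g,V,E)$ be a compact electrostatic system.
\begin{enumerate}
\item[(i)] A horizon $S$ with $|S|\le\frac12|\partial M|$ has least area in its homology class, and $\Lambda|S|<4\pi$ unless the system is a charged Nariai system \cite[Theorems 3(iii) and 4]{Far26}.
\item[(ii)] Suppose that $\inte M$ contains a closed embedded surface which is either two-sided and locally area-minimizing, or one-sided with locally area-minimizing preimage in the associated double cover. Then the system is a charged Nariai system or the quotient of the Nariai system \cite[Theorem 2]{Far26}.
\item[(iii)] If $E=0$ and $g$ has constant positive curvature on a non-empty open set, the system is the de Sitter system \cite[Lemma 6.2]{Far26}.
\end{enumerate}
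\end{theorem}

\begin{theorem}[{Song \cite[Proposition 2.3]{Son23}}]\label{thm:song}
If the boundary of a compact Riemannian $3$-manifold is minimal and locally area-minimizing in it, then its interior contains a closed embedded minimal surface of Morse index at most one.
\end{theorem}

Since the horizons are spheres, the universal covering of $M$ is a compact electrostatic system containing $|G|$ copies of each horizon. Each copy has the same area, surface gravity and Jacobi operator as the original.

\subsection{Basic identities}

\begin{lemma}\label{lem:identities}
On a two-sided surface $\Sigma\subset\inte M$,
\begin{equation}\label{eq:V}
\Delta_\Sigma V+\Ric(N,N)V+H\,\partial_NV=2|E^T|^2V .
\end{equation}
If $\Sigma$ moves with velocity $VN$, then
\begin{equation}\label{eq:riccati}
\partial_t(H/V)=-|A|^2-2|E^T|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Substitute \eqref{eq:system} into $\Delta_\Sigma V=\Delta V-\Hess V(N,N)-H\partial_NV$ to get \eqref{eq:V}. Then \eqref{eq:riccati} follows from $\partial_tH=-\Delta_\Sigma V-(|A|^2+\Ric(N,N))V$ and $\partial_tV=V\partial_NV$.
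\end{proof}

\section{The optical distance and the area of minimal surfaces}\label{sec:optical}

In this section $(M,g,V,E)$ is a compact electrostatic system. The \emph{optical metric} $V^{-2}g$ on $\inte M$ is complete, because $V$ is at most a multiple of the distance to $\partial M$. Gradients, areas and curvatures always refer to $g$.

\subsection{The flux through the horizons}

\begin{lemma}\label{lem:flux}
Let $W\subset\inte M$ be an open set whose boundary in $\inte M$ is a non-empty smooth embedded surface $\Sigma$ of finite area. Assume that $W$ lies on exactly $m\in\{1,2\}$ sides of $\Sigma$ near each point, and that $H\le0$ for every unit normal of $\Sigma$ pointing into $W$. Let $r$ be the optical distance to $\inte M\setminus W$, and let $\Gamma$ be the set of points of $\partial M$ having a neighborhood $U$ with $U\cap\inte M\subset W$. Then $\mu=-\dv(V\nabla r)$ is a non-negative measure on $W$, and
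\begin{equation}\label{eq:flux}
|\Gamma|+\mu(W)\le m|\Sigma| .
\end{equation}
\end{lemma}

\begin{proof}
By completeness, each point of $W$ is joined to $\Sigma$ by a minimizing optical geodesic. Off the cut locus of $\Sigma$, which is a closed null set, $r$ is smooth in $W$ and its level sets move with velocity $VN$, where $N=V\nabla r$. There $\dv(V\nabla r)=H\le0$ by \eqref{eq:riccati}. A distance function is locally semiconcave where it is positive, so the singular part of the distribution $\dv(V\nabla r)$ is non-positive as well. Hence $\mu\ge0$.

On each side of $\Sigma$ contained in $W$, the field $V\nabla r$ extends smoothly to $\Sigma$ as the unit normal pointing into $W$. Therefore, for every Lipschitz function $\eta$ with compact support in $\inte M$,
\begin{equation}\label{eq:divergence}
\int_W\eta\,d\mu=m\int_\Sigma\eta+\int_MV\langle\nabla\eta,\nabla r\rangle .
\end{equation}

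Use Fermi coordinates $(y,s)\in\partial M\times[0,\delta]$ on a fixed collar. In them $V=\kappa s+O(s^2)$, where $\kappa=\kappa_j$ on $S_j$, and the volume element is $(1+O(s))\,ds\,dy$. For $0<\varepsilon<\delta$ let $L=\log(\delta/\varepsilon)$. Take $\eta=0$ for $s\le\varepsilon$, $\eta=L^{-1}\log(s/\varepsilon)$ for $\varepsilon\le s\le\delta$, and $\eta=1$ elsewhere. Since $|\partial_sr|\le1/V\le C/s$ and $r(\cdot,\delta)$ is bounded,
\[
\int_MV\langle\nabla\eta,\nabla r\rangle
=\frac1L\int_{\partial M}\int_\varepsilon^\delta\bigl(\kappa+O(s)\bigr)\partial_sr\,ds\,dy
=-\frac1L\int_{\partial M}\kappa\,r(y,\varepsilon)\,dy+O(L^{-1}).
\]
Thus \eqref{eq:divergence} gives
\begin{equation}\label{eq:prefatou}
\int_W\eta\,d\mu+\int_{\partial M}\frac{\kappa\,r(y,\varepsilon)}L\,dy\le m|\Sigma|+O(L^{-1}).
\end{equation}

Fix $y\in\Gamma$. Choose $\sigma\in(0,\delta/2)$ so that $W$ contains all interior points within $g$-distance $2\sigma$ of $y$. For $\varepsilon<\sigma$, a curve in $\inte M$ from $(y,\varepsilon)$ to the complement of $W$ has $g$-length at least $\sigma$. At arclength $t\le\sigma$ along it, $V\le\kappa(\varepsilon+t)+C(\varepsilon+t)^2$. Integrating $1/V$ yields $\kappa\,r(y,\varepsilon)\ge\log(1/\varepsilon)-C_y$. Both integrands in \eqref{eq:prefatou} are non-negative and $\eta\to1$ pointwise in $\inte M$, so Fatou's lemma gives \eqref{eq:flux} as $\varepsilon\to0$.
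\end{proof}

\subsection{A splitting lemma}

The next lemma covers the equality cases of both Theorem~\ref{thm:A} and Theorem~\ref{thm:D}. Its local computation is close to those of \cite[Proposition 14]{Amb17} and \cite[Proposition 7]{CLS24}.

\begin{lemma}\label{lem:split}
Suppose that $b\in C^\infty(\inte M)$ satisfies $V|\nabla b|=1$ and $\dv(V\nabla b)=0$. Then its level sets are connected and totally geodesic. If they are compact, the system is a charged Nariai system. Otherwise it is the de Sitter system.
\end{lemma}

\begin{proof}
The optical gradient of $b$ is a complete unit vector field. Its flow identifies $\inte M$ with $\R\times\Sigma$, where $\Sigma=b^{-1}(0)$, so $\Sigma$ is connected. The leaves $\{b\}\times\Sigma$ have unit normal $N=V\nabla b$ and $H=0$. By \eqref{eq:riccati}, $A=0$ and $E^T=0$. Consequently
\[
g=V^2db^2+h,\qquad E=fN,
\]
for some function $f$ and a metric $h$ on $\Sigma$ independent of $b$.

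If $\Sigma$ is compact, it is locally area-minimizing, since the projection onto $\Sigma$ does not increase area. So Theorem~\ref{thm:quoted}(ii) applies. The quotient of the Nariai system is excluded because $\inte M$ has two ends.

Suppose that $\Sigma$ is not compact. Then each leaf accumulates on $\partial M$, so $V$ has infimum zero on it. The form $VE^\flat=V^2f\,db$ is closed, so $V^2f$ is constant on each leaf. As $f$ is bounded, this constant is zero, and $E=0$.

For $X,Y$ tangent to the leaves, the Ricci tensor of $V^2db^2+h$ is given by
\[
\Ric(X,Y)=Kh(X,Y)-\frac{\Hess_hV(X,Y)}V,\quad \Ric(X,N)=0,\quad \Ric(N,N)=-\frac{\Delta_hV}V .
\]
The tangential part of \eqref{eq:system} becomes $\Hess_hV=\phi Vh$, with $\phi=(K-\Lambda)/2$. On a leaf, the identity $\dv_h\Hess_hV=d\Delta_hV+K\,dV$ gives $V\,d\phi+(3\phi+\Lambda)\,dV=0$. Hence $(3\phi+\Lambda)V^3$ is constant on the leaf. Now $K$ is a sectional curvature of the compact manifold $M$, so $\phi$ is bounded and this constant is again zero. Thus $\phi=-\Lambda/3$, $K=\Lambda/3$ and $\Ric=\frac23\Lambda g$. We conclude by Theorem~\ref{thm:quoted}(iii).
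\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
We may assume that $|\Sigma|<\infty$. Lemma~\ref{lem:flux}, with $W=\inte M\setminus\Sigma$ and $m=2$, gives $|\partial M|+\mu(W)\le2|\Sigma|$.

Suppose that $|\partial M|=2|\Sigma|$, so that $\mu=0$. Let $M'$ be the double cover defined by the mod $2$ intersection number with $\Sigma$, or $M$ itself if that cover is trivial. On $\inte M'$ the signed optical distance $b$ to the preimage $\Sigma'$ of $\Sigma$ is well defined. It is smooth near $\Sigma'$, and it is smooth elsewhere because it solves $\dv(V\nabla b)=0$ weakly. So Lemma~\ref{lem:split} applies to $M'$.

If $M'$ is the de Sitter system, then $M'=M$, since a closed ball has no free involution, and $\Sigma$ is a totally geodesic hemisphere. Otherwise $M'$ is a charged Nariai system and $\Sigma'$ is closed and connected. The coordinate $s$ is harmonic on $\Sigma'$, so $\Sigma'$ is a slice. If $M'\ne M$, the deck involution exchanges the two sides of $\Sigma'$, and $\Sigma$ is one-sided. By Theorem~\ref{thm:quoted}(ii), $M$ is then the quotient of the Nariai system, and the invariant slice $\Sigma'$ is $\{0\}\times\Sph^2$. Conversely, the three surfaces in the statement have area $\frac12|\partial M|$.
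\end{proof}

\subsection{Unstable domains in a horizon}

For an unstable horizon $S$, let $a(S)$ be the infimum of the areas of its unstable open subsets.

\begin{proposition}\label{prop:lower}
We have $a(S)\ge\frac12|\partial M|$, with equality only for the de Sitter system.
\end{proposition}

\begin{proof}
Every unstable open set contains an unstable connected domain $\Omega$ with non-empty smooth boundary; for $S$ itself this holds because points have zero capacity. Let $\varphi>0$ be a first Dirichlet eigenfunction of $\Omega$, so that $L_S\varphi=c\varphi$ with $c>0$. For $u=\varphi+\delta\varphi^2$ we have
\[
L_Su=c\varphi+2\delta|\nabla\varphi|^2+\delta\,O(\varphi^2).
\]
By Hopf's lemma $\nabla\varphi\neq0$ on $\partial\Omega$, so $L_Su>0$ on $\overline\Omega$ for small $\delta>0$.

For small $t>0$, the graph $\Sigma_t=\{\exp_x(tu(x)\nu):x\in\Omega\}$ has mean curvature $-tL_Su+O(t^2)<0$ with respect to the normal pointing away from $S$. Let $W_t$ be the complement in $\inte M$ of the closed region between $\Omega$ and $\Sigma_t$. Lemma~\ref{lem:flux} applies with $m=1$ and $\Gamma=\partial M\setminus\overline\Omega$, and gives
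\begin{equation}\label{eq:graph}
|\partial M|-|\Omega|+\mu_t(W_t)\le|\Sigma_t| .
\end{equation}
Letting $t\to0$, we obtain $|\partial M|\le2|\Omega|$.

Now suppose that $a(S)=\frac12|\partial M|$. Choose domains $\Omega_n$ as above with $|\Omega_n|\to a(S)$, and for each of them a sufficiently small $t_n$. The resulting sets $W_n$ eventually contain any given compact subset of $\inte M$, and $\mu_n(W_n)\to0$ by \eqref{eq:graph}. Let $r_n$ be the corresponding distance functions and fix $x_0\in\inte M$. A subsequence of $r_n-r_n(x_0)$ converges locally uniformly to a function $b$ which is $1$-Lipschitz for the optical metric. It solves $\dv(V\nabla b)=0$ weakly, hence is smooth.

For $x\in\inte M$, $\varrho>0$ and large $n$, the minimum of $r_n$ on the closed optical ball of radius $\varrho$ about $x$ equals $r_n(x)-\varrho$. The same then holds for $b$, so $V|\nabla b|=1$. The horizons of a charged Nariai system are stable, so Lemma~\ref{lem:split} leaves only the de Sitter system.
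\end{proof}

\section{Unstable disks of small area}\label{sec:disks}

This section concerns surfaces only and does not use \eqref{eq:system}.

\begin{theorem}\label{thm:disk}
Let $(S,h)$ be a Riemannian $2$-sphere with curvature $K$, let $q\in C^\infty(S)$, and assume that $S$ is unstable for $\Delta+q$. For every $\delta>0$ there is a smooth immersion $f$ of the closed disk $\overline\D$ into $S$ such that $(\D,f^*h)$ is unstable for $\Delta+q\circ f$ and
\[
\int_\D f^*\bigl((q+K)\,dA_h\bigr)\le6\pi+\delta .
\]
\end{theorem}

The constant $6\pi$ is optimal, as the unit sphere with $q=2$ shows. We will use the theorem in the following form.

\begin{corollary}\label{cor:disk}
In the setting of Theorem~\ref{thm:disk}, assume that $c=(4\pi+\int_Sq)/|S|$ is positive. Then the infimum of the areas of the unstable open subsets of $S$ is at most $6\pi/c$.
\end{corollary}

\begin{proof}
By the Gauss--Bonnet theorem we can solve $\Delta w=K+q-c$. Set $\tilde h=e^{2w}h$ and $\tilde q=e^{-2w}q$. The pairs $(h,q)$ and $(\tilde h,\tilde q)$ have the same quadratic form, and $(\tilde q+\tilde K)\,dA_{\tilde h}=c\,dA_h$. Theorem~\ref{thm:disk} for $(\tilde h,\tilde q)$ gives an unstable immersed disk of $h$-area at most $(6\pi+\delta)/c$. Its image is a connected open set of no larger area. The image is unstable, since a positive supersolution on it would pull back to one on the disk.
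\end{proof}

\subsection{The variational problem}

Identify $S$ conformally with the Riemann sphere. Let $\D\subset\C$ be the open unit disk and put $d(z)=1-|z|$. Until Step~6 below, derivatives and integrals on $\D$ are Euclidean. For a non-constant holomorphic map $f:\D\to S$, let $e_f$ be the density of $f^*dA_h$, and define
\[
\cA(f)=\int_\D e_f,\qquad
\lambda(f)=\inf_{0\ne\varphi\in C_c^\infty(\D)}\frac{\int_\D\bigl(|\nabla\varphi|^2-q(f)\varphi^2e_f\bigr)}{\int_\D\varphi^2e_f}.
\]
Both quantities are invariant under conformal changes of parameter. If $f^t(z)=f(tz)$, then $\cA(f^t)$ increases strictly to $\cA(f)$ and $\lambda(f^t)$ decreases to $\lambda(f)$ as $t\uparrow1$.

The complement of a small closed disk in $S$ is unstable. Let $f_0$ parametrize it conformally. Fix $a_0$ with $\cA(f_0)<a_0<|S|$, and $\varepsilon>0$ with $\lambda(f_0)\le-\varepsilon$ and $\varepsilon|S|\le\delta$. We minimize
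\[
\cE(f)=\cA(f)+\frac{|S|}\varepsilon\bigl(\lambda(f)+\varepsilon\bigr)_+
\]
among all non-constant holomorphic maps $\D\to S$. Note that $\inf\cE<a_0$, and that $\cE(f)\le a_0$ implies $\cA(f)\le a_0$ and $\lambda(f)<0$.

\subsection{Proof of Theorem~\ref{thm:disk}}

\emph{Step 1: an interior estimate.} We claim that, whenever $\cA(f)\le a_0$,
\begin{equation}\label{eq:interior}
e_f(z)\le\frac C{d(z)^2}\int_{B_{d(z)}(z)}e_f ,
\end{equation}
with $C$ independent of $f$ and $z$. By scaling it suffices to treat $z=0$.

The holomorphic maps with $\cA\le a_0$ form a normal family. Otherwise Zalcman's lemma \cite{Zal75} would give a non-constant meromorphic function on $\C$ of area at most $a_0<|S|$, contradicting Picard's theorem. By equicontinuity there is $r_0>0$ such that each of these maps, followed by a suitable rotation of the Riemann sphere, becomes a holomorphic function $F$ with $|F|\le1$ on $B_{r_0}(0)$. There $e_f$ is uniformly comparable to the subharmonic function $|F'|^2$, which proves the claim.

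In particular, for each such $f$, $d^2e_f$ is bounded and tends to zero uniformly at $\partial\D$. Hardy's inequality $\int\varphi^2/d^2\le4\int|\nabla\varphi|^2$ then shows that the quadratic forms defining $\lambda(f)$ are continuous on $H_0^1(\D)$.

\smallskip
\emph{Step 2: existence of a minimizer.} Take a minimizing sequence $f_n$ with $\cE(f_n)\le a_0$. Replacing $f_n$ by $f_n^{t_n}$, we may assume that $f_n$ is holomorphic near $\overline\D$. It then has a smooth positive first Dirichlet eigenfunction $u_n$. After an automorphism of $\D$ and a normalization, $u_n(0)=\max u_n=1$.

The numbers $\lambda(f_n)$ lie in $[-\max q,0)$, so the eigenvalue equation bounds $u_n$ in $H_0^1(\D)$. By normality and interior elliptic estimates, along a subsequence $\lambda(f_n)\to\lambda$, while $f_n\to f$ and $u_n\to u$ locally smoothly. Write $e=e_f$ and $P=q+\lambda$. Then
\begin{equation}\label{eq:eigen}
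-\Delta u=P(f)\,e\,u,\qquad u\in H_0^1(\D),\qquad 0\le u\le u(0)=1 .
\end{equation}
The map $f$ is not constant, since otherwise $u$ would be harmonic and hence zero. By Fatou's lemma, $\cA(f)\le\liminf\cA(f_n)$. Using $u$ as a test function gives $\lambda(f)\le\lambda$. By the strong maximum principle $u>0$, so $\lambda(f)\ge\lambda$ as well. Thus $\lambda(f)=\lambda$, and $f$ minimizes $\cE$.

Minimality has two immediate consequences:
\begin{equation}\label{eq:minimal}
-\varepsilon\le\lambda<0,\qquad\text{and}\qquad\lambda(F)\ge\lambda\ \text{ whenever }\cA(F)=\cA(f).
\end{equation}
Indeed, $\lambda<0$ because $\cE(f)\le a_0$. If $\lambda<-\varepsilon$, then $\cE(f^t)<\cE(f)$ for $t$ near $1$. If $F$ violated the second assertion, then $\cE(F^t)<\cE(f)$ for $t$ near $1$.

\smallskip
\emph{Step 3: the minimizer is Lipschitz.} Let $\omega(r)=\sup\{u(z):d(z)\le r\}$. For $\zeta\in\partial\D$ and $r\le\frac14$, choose a cutoff function $\chi$ which vanishes near $\overline{B_r(\zeta)}$, equals $1$ outside $B_{2r}(\zeta)$, and satisfies $|\nabla\chi|\le C/r$. Testing \eqref{eq:eigen} with $\chi^2u$ gives
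\[
\int_\D\bigl(|\nabla(\chi u)|^2-P(f)\chi^2u^2e\bigr)=\int_\D u^2|\nabla\chi|^2\le C\omega(2r)^2 ,
\]
while $\int\chi^2u^2e\ge\int_{B_{1/2}(0)}u^2e>0$. So the restriction of $f$ to $\D\setminus\overline{B_r(\zeta)}$ has first eigenvalue at most $\lambda+C\omega(2r)^2$. This domain is simply connected, so the restriction is a competitor by the Riemann mapping theorem. Minimality yields $\int_{\D\cap B_r(\zeta)}e\le C\omega(2r)^2$. Together with \eqref{eq:interior}, this gives
\begin{equation}\label{eq:eomega}
e\le Cd^{-2}\omega(4d)^2\qquad\text{where }d\le\tfrac18 .
\end{equation}

By Step 1, $|P(f)|e\le\frac18d^{-2}$ on some annulus $\{d<d_0\}$. Also $-\Delta d^{3/4}\ge\frac3{16}d^{-2}d^{3/4}$ there. Choose $C_1$ with $C_1d_0^{3/4}\ge1$. Then $v=(u-C_1d^{3/4})_+$ belongs to $H_0^1(\D)$ and vanishes outside the annulus. The two differential inequalities and Hardy's inequality give
\[
\int|\nabla v|^2\le\frac18\int\frac{v^2}{d^2}\le\frac12\int|\nabla v|^2 .
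\]
Hence $v=0$, that is, $u\le C_1d^{3/4}$. By \eqref{eq:eomega} we get $e\le Cd^{-1/2}$, so $\Delta u$ is bounded. Therefore $u\in C^{1,\alpha}(\overline\D)$ for all $\alpha\in(0,1)$, and $\omega(r)\le Cr$. A second use of \eqref{eq:eomega} shows that $e$ is bounded.

Thus $f$ extends to a Lipschitz map on $\overline\D$. Its image is compact and has area at most $a_0<|S|$, so it omits a point, which we take to be $\infty$. From now on $f$ and $f'$ are bounded holomorphic functions, and $e=\rho(f)|f'|^2$, where $\rho$ is the smooth positive density of $h$ on $\C$.

\smallskip
\emph{Step 4: the free boundary condition and smoothness.} Let $\eta$ be a complex polynomial and $f_t=f+t\eta$. For every smooth real function $\Phi$ on $\C$,
\[
\partial_t\big|_{t=0}\bigl(\Phi(f_t)|f_t'|^2\bigr)=2\operatorname{Re}\partial_z\bigl(\Phi(f)\,\eta\,\overline{f'}\bigr).
\]
Let $\cR(t)$ be the Rayleigh quotient of the fixed function $u$ for the map $f_t$, so that $\cR(t)\ge\lambda(f_t)$ with equality at $t=0$. Integrating by parts, we find that the derivatives of $\cA(f_t)$ and $\cR(t)$ at $t=0$ are
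\[
\dot\cA(\eta)=\operatorname{Re}\int_{\partial\D}\rho(f)\,\eta\,\overline{zf'}\,d\theta,\qquad
\dot\cR(\eta)=\frac4{\int u^2e}\operatorname{Re}\int_\D P(f)\rho(f)\,\eta\,\overline{f'}\,u\,u_z .
\]
By bounded convergence of Fej\'er means, these two real-linear functionals, and any linear relation between them, extend from polynomials to all bounded holomorphic $\eta$. Taking $\eta=zf'$ shows that $\dot\cA\neq0$.

By minimality, $\dot\cR(\eta)\le0$ implies $\dot\cA(\eta)\ge0$ for every polynomial $\eta$. Hence $\dot\cA=-\beta\dot\cR$ for some $\beta>0$. Rescale $u$ so that $\int u^2e=\beta$. Applying the relation to $\eta$ and $i\eta$, we obtain, for all bounded holomorphic $\eta$,
\begin{equation}\label{eq:EL}
\int_{\partial\D}\rho(f)\,\eta\,\overline{zf'}\,d\theta=\int_\D\Psi\eta,\qquad
\Psi=-4P(f)\rho(f)\overline{f'}\,u\,u_z\in L^\infty(\D).
\end{equation}

Since $\log\rho(f)$ is Lipschitz on $\partial\D$, there is a holomorphic function $w\in C^\alpha(\overline\D)$ without zeros such that $|w|^2=\rho(f)$ on $\partial\D$. For $\zeta\in\D$ take $\eta(z)=w(z)^{-1}(1-\bar\zeta z)^{-1}$ in \eqref{eq:EL}. Cauchy's formula gives
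\[
2\pi\,\overline{w(\zeta)\,\zeta f'(\zeta)}=\int_\D\frac{\Psi(z)}{w(z)(1-\bar\zeta z)} .
\]
The right-hand side is of class $C^\alpha$ in $\zeta\in\overline\D$, because $\Psi/w$ is bounded and $|1-\bar\zeta z|\ge|z-\zeta|$. Hence $f\in C^{1,\alpha}(\overline\D)$.

Next take $\eta=f'\xi$ in \eqref{eq:EL}, with $\xi$ a polynomial. By \eqref{eq:eigen}, and since $u=0$ on $\partial\D$,
\[
\int_{\partial\D}e\,\xi\bar z\,d\theta=4\int_\D\Delta u\,u_z\,\xi=8\int_\D\partial_{\bar z}(u_z^2\xi)=\int_{\partial\D}|\nabla u|^2\xi\bar z\,d\theta .
\]
So all Fourier coefficients of the real function $e-|\nabla u|^2$ vanish, and
\begin{equation}\label{eq:free}
\rho(f)|f'|^2=|\nabla u|^2\qquad\text{on }\partial\D .
\end{equation}
By Hopf's lemma the right-hand side is positive. Thus $f'$ has no zeros near $\partial\D$, and $\log|f'|$ is harmonic there.

If $f\in C^{k,\alpha}(\overline\D)$ with $k\ge1$, Schauder theory for \eqref{eq:eigen} gives $u\in C^{k+1,\alpha}(\overline\D)$. Then $\log|f'|$ has boundary values of class $C^{k,\alpha}$ by \eqref{eq:free}, so $f\in C^{k+1,\alpha}(\overline\D)$. By induction, $f$ and $u$ are smooth on $\overline\D$.

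\smallskip
\emph{Step 5: there are no branch points.} We adapt the extremal argument from the usual proof of the Riemann mapping theorem. Suppose that $f'$ has a zero in $\D$. After an automorphism of $\D$, $f-f(0)$ vanishes at $0$ to some order $k\ge2$. Let $R=\sup|f-f(0)|$. Consider all factorizations $f=F\circ\psi$ by holomorphic maps
\[
\psi:\D\to\D,\quad\psi(z)=cz^k+O(z^{k+1}),\ c\ne0,\qquad\qquad F:\D\to\C,\quad|F-f(0)|\le R .
\]
One of them is given by $\psi=(f-f(0))/R$. By Montel's theorem there is one for which $|c|$ is maximal.

For this factorization $\psi$ is onto. If it were not, the universal covering $p:\D\to\psi(\D)$ with $p(0)=0$ would have $|p'(0)|<1$, by Schwarz's lemma. Lifting $\psi=p\circ\tilde\psi$ with $\tilde\psi(0)=0$, we would get a factorization $f=(F\circ p)\circ\tilde\psi$ with larger $|c|$.

So $\psi$ covers every point of $\D$, and it covers a neighborhood of $0$ at least twice. Hence $\cA(F)<\cA(f)$. Moreover $\lambda(F)\le\lambda(f)$, because a positive supersolution for $\Delta+(q(F)+\lambda(F))e_F$ pulls back under $\psi$ to one for $\Delta+(q(f)+\lambda(F))e_f$. Thus $\cE(F)<\cE(f)$, a contradiction.

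\smallskip
\emph{Step 6: the second variation.} We now know that $f$ is a smooth immersion of $\overline\D$. Extend it to a smooth immersion of a slightly larger disk. For the rest of the proof all quantities refer to the metric $f^*h$, and we omit $f$ from the notation. Let $n$ be the outward conormal of $\partial\D$ and $k_g$ its geodesic curvature. Equations \eqref{eq:eigen} and \eqref{eq:free} become
\[
\Delta u+Pu=0\ \text{ in }\D,\qquad u=0\ \text{ and }\ \partial_nu=-1\ \text{ on }\partial\D .
\]
In particular $\Hess u(n,n)=k_g$ on $\partial\D$.

Let $\varphi\in C^\infty(\overline\D)$ satisfy $\int_{\partial\D}\varphi=0$. Extend $u$ and $\varphi$ smoothly to a neighborhood of $\overline\D$, with $u<0$ outside $\overline\D$. By the implicit function theorem there is a smooth function $\tau(t)=O(t^2)$ such that, for $v_t=u+t\varphi+\tau(t)$, the disk $D_t=\{v_t>0\}$ has the same area as $\D$. After uniformization each $D_t$ is a competitor. By \eqref{eq:minimal},
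\[
I(t)=\int_{D_t}\bigl(|\nabla v_t|^2-Pv_t^2+1\bigr)\ge|D_t|=I(0).
\]
The boundary of $D_t$ moves with outward speed $\dot v_t/|\nabla v_t|$, so
\[
I'(t)=-2\int_{D_t}(\Delta v_t+Pv_t)\,\dot v_t+\int_{\partial D_t}\Bigl(\frac1{|\nabla v_t|}-|\nabla v_t|\Bigr)\dot v_t .
\]
Both integrands vanish at $t=0$. Along the moving boundary, the derivative of $|\nabla v_t|$ at $t=0$ is $-\partial_n\varphi-k_g\varphi$. Differentiating once more and integrating by parts, we conclude that
\begin{equation}\label{eq:second}
0\le\tfrac12I''(0)=\int_\D\bigl(|\nabla\varphi|^2-P\varphi^2\bigr)+\int_{\partial\D}k_g\varphi^2 .
\end{equation}

\smallskip
\emph{Step 7: conclusion.} Let $X=(X_1,X_2,X_3)$ be a conformal diffeomorphism of $\overline\D$ onto the unit hemisphere $\{x_3\ge0\}\subset\Sph^2$. By Hersch's balancing argument \cite{Her70}, after composing with an automorphism of $\D$ we have $\int_{\partial\D}X_1=\int_{\partial\D}X_2=0$. The function $X_3$ vanishes on $\partial\D$. So \eqref{eq:second} applies to all three components. Adding the three inequalities and using the Gauss--Bonnet theorem gives
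\[
0\le4\pi-\int_\D(q+\lambda)+\int_{\partial\D}k_g=6\pi-\int_\D(q+K)-\lambda\cA(f).
\]
By \eqref{eq:minimal}, the disk is unstable and $-\lambda\cA(f)\le\varepsilon|S|\le\delta$. \qed

\section{Proofs of Theorems~\ref{thm:A}, \ref{thm:B} and~\ref{thm:C}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By \eqref{eq:jacobi}, Corollary~\ref{cor:disk} applies to $S$ with $q=\Lambda+|E|^2-K$ and $c=\Lambda+|S|^{-1}\int_S|E|^2$. Together with Proposition~\ref{prop:lower}, it gives
\[
\tfrac12|\partial M|\le a(S)\le\frac{6\pi}c .
\]
If $c|\partial M|=12\pi$, then $a(S)=\frac12|\partial M|$, and the system is the de Sitter system by Proposition~\ref{prop:lower}. That system does attain equality. The last assertion follows from the Cauchy--Schwarz inequality $16\pi^2Q_S^2\le|S|\int_S|E|^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The first inequality is trivial. For the second, passing to the universal covering, we may assume that $G=1$. Let $p$ be a point on a horizon with surface gravity $\kappa=\min_i\kappa_i$. Since $\partial M$ is totally geodesic, a shortest path from $p$ to an interior point is a geodesic. Its initial direction $\xi$ satisfies $\langle\xi,\nu\rangle>0$, and it does not meet $\partial M$ again, because a geodesic tangent to $\partial M$ stays in $\partial M$.

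In polar coordinates about $p$, up to the cut locus, write $V\,dv_g=J(s,\xi)\,ds\,d\xi$. Then $y=(\log J)'=H+V'/V$, where $H$ is the mean curvature of the geodesic spheres. Along a radial geodesic, $H'=-|A|^2-\Ric(\partial_s,\partial_s)$, and $V''=(\Ric(\partial_s,\partial_s)-\Lambda)V$ by \eqref{eq:system}. Hence
\begin{equation}\label{eq:bishop}
y'=-\Lambda-|A|^2-(V'/V)^2\le-\Lambda-\tfrac13y^2 .
\end{equation}
With $k=\sqrt{\Lambda/3}$, this says that $(J^{1/3})''+k^2J^{1/3}\le0$. Moreover $J=\kappa\langle\xi,\nu\rangle s^3+O(s^4)$. By Sturm comparison, these geodesics have length at most $\pi/k$, and $J\le\kappa\langle\xi,\nu\rangle k^{-3}\sin^3(ks)$. The integral of $\langle\xi,\nu\rangle$ over the inward hemisphere of directions is $\pi$. Integrating $\Delta V=-\Lambda V$, we obtain
\[
\sum_j\kappa_j|S_j|=\Lambda\int_MV\le\Lambda\,\kappa\pi\,\frac4{3k^4}=\frac{12\pi\kappa}\Lambda .
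\]

If equality holds, then $J=\kappa\langle\xi,\nu\rangle k^{-3}\sin^3(ks)$ and \eqref{eq:bishop} is an equality. The geodesic spheres are then umbilic, with principal curvatures $k\cot(ks)$. So $g=ds^2+k^{-2}\sin^2(ks)\,g_{\Sph^2}$ on an open set, and the system is the de Sitter system by Theorem~\ref{thm:quoted}(iii). This system covers no other, since it has a single horizon. Conversely, it attains equality.
\end{proof}

For Theorem~\ref{thm:C} we need an area bound for minimal surfaces of index one in the interior.

\begin{lemma}\label{lem:indexone}
A closed, connected, two-sided minimal surface $\Sigma\subset\inte M$ of Morse index at most one satisfies $\Lambda|\Sigma|\le8\pi$.
\end{lemma}

\begin{proof}
Let $\gamma$ be the genus of $\Sigma$. There is a non-constant holomorphic map $\Sigma\to\Sph^2$ of degree at most $\gamma+1$. After composing it with a M\"obius transformation, its three components are orthogonal to the first eigenfunction of the Jacobi operator \cite{Her70,YY80}. Using them as test functions gives
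\[
\int_\Sigma\bigl(\Ric(N,N)+|A|^2\bigr)\le8\pi(\gamma+1).
\]
Dividing \eqref{eq:V} by $V$ and integrating gives
\[
\int_\Sigma\Ric(N,N)=\int_\Sigma\bigl(2|E^T|^2-|\nabla^\Sigma\log V|^2\bigr)\le2\int_\Sigma|E|^2 .
\]
We add these inequalities and use the Gauss equation $2\Ric(N,N)+|A|^2=2\Lambda+2|E|^2-2K$. The result is $2\Lambda|\Sigma|-8\pi(1-\gamma)\le8\pi(\gamma+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Again we may assume that $G=1$. If some horizon has area at least $\frac12|\partial M|$, then $\Lambda|\partial M|\le8\pi$ by Theorem~\ref{thm:old}(b).

Otherwise $\ell\ge3$, and $\partial M$ is locally area-minimizing by Theorem~\ref{thm:quoted}(i). Theorem~\ref{thm:song} provides a closed embedded minimal surface $\Sigma\subset\inte M$ of index at most one, which we may take connected. It is two-sided because $M$ is simply connected. The inequality of Theorem~\ref{thm:D} is strict, since its equality cases have $\ell\le2$. By Lemma~\ref{lem:indexone},
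\[
\Lambda|\partial M|<2\Lambda|\Sigma|\le16\pi .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
If some horizon is unstable, then $G=1$, since the universal covering has at most one unstable horizon. Both assertions then follow from Theorem~\ref{thm:A}.

Suppose that all horizons are stable. Theorem~\ref{thm:C} gives the first assertion, and it gives $\Lambda|\partial M|<8\pi$ if $G\ne1$. The case $E=0$ is Theorem~\ref{thm:B}. Finally, $\Lambda|\partial M|\le4\pi\ell$ by Theorem~\ref{thm:old}(b). For $\ell=3$ this inequality is strict, by Theorem~\ref{thm:quoted}(i) applied to a horizon of least area.
\end{proof}

\section{Final remarks}\label{sec:final}

\emph{The remaining case.} The proof of Theorem~\ref{thm:A} needs an unstable horizon. The proof of Theorem~\ref{thm:B} does not extend to $E\not\equiv0$, because $\Lambda$ in \eqref{eq:bishop} is then replaced by $\Lambda+|E|^2-2\langle E,\partial_s\rangle^2$, which may be negative. By Theorem~\ref{thm:D}, the case left open in Corollary~\ref{cor:all} would follow from the existence of a single minimal surface of area at most $6\pi/\Lambda$.

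\smallskip
\emph{Open problems.}
\begin{enumerate}
\item Does $\Lambda|\partial M|\le12\pi$ hold for all compact electrostatic systems?
\item If all horizons are stable, is $\Lambda|\partial M|\le8\pi/|G|$? The Nariai system and its quotient attain this value. So the constant in Theorem~\ref{thm:C} is within a factor of two of the optimal one.
\end{enumerate}
Our results do not decide the conjecture of \cite{BGH84} on the uniqueness of the de Sitter system among simply connected systems with one horizon.

\end{document}
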